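# A short proof of the slice theorem for proper immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cervera, Mascaró and Michor showed that the action of Diff(M) on the proper immersions M → N has smooth slices, and that its orbit space is Hausdorff and stratified by isotropy type. We give a short proof in full generality, for compact or noncompact M. It uses one application of the Arzelà–Ascoli theorem, together with uniqueness of lifts. We also show that properness cannot be dropped: Imm(ℝ², ℝ³)/Diff(ℝ²) is not Hausdorff, contrary to the expectation of those authors.

## 1. Introduction

**Previous work.** Embeddings M → N form a principal Diff(M)-bundle, by Binz–Fischer [BF] and Michor [Mi1]. The extension to proper immersions, stated in §2, is the main theorem of [CMM]; it is restated in [Mi2].

The original proof is the only one I know in this generality. Its Hausdorff part [CMM, 2.2–2.8] compares images and multiplicity functions, and decomposes the image by multiplicity. It then continues a diffeomorphism from piece to piece, with a case analysis of the obstructions. Its slice part needs the fact that only isotropy elements can carry one point of a slice to another. This is asserted without a separate argument in [CMM, 1.5, 3.4].

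Other treatments cover special cases or need additional input.

- Mennucci [Me] gives a complete proof of the manifold structure for freely immersed closed curves in ℝⁿ, with quantitative estimates on tubular coordinates.
- Michor and Mumford [MM, §2] treat plane curves, where constant-speed parametrization reduces the group to a compact one.
- Rosenberg and Smith [RS, §2.1 and Appendix B] treat "prime" immersions of compact hypersurfaces. Equicontinuity also appears there.
- For compact M, the Hausdorff property can be deduced from the Ebin–Palais theorem that Diff(M) acts properly on Riemannian metrics [E].
- Diez and Rudolph [DR] give general slice and stratification theorems for infinite-dimensional actions, whose hypotheses must be verified in each example.

**What is new.** We derive both the Hausdorff property and the slice property from one elementary compactness statement, Lemma 2. The Hausdorff property is immediate from it. For slices (Lemma 3), the key observation is that convergence at a *single point* of M suffices: uniqueness of lifts turns it into an exact identity on all of M. Thus noncompact M costs nothing extra, and free and non-free immersions are handled together. We need no multiplicity functions, adapted covers, derivative estimates or infinite-dimensional inverse function theorem. The complete proof is §§3–4.

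The stratification is obtained without the lifting hypothesis [CMM, 3.3]. Section 5 recovers the description of strata in [CMM, 3.5], with a necessary correction. Section 6 disproves the Hausdorff conjecture made after [CMM, 2.1]. It also disproves the openness of the set of free, possibly non-proper, immersions asserted in [CMM, 1.5].

**Borrowed ideas.** Lemma 1 is the usual uniqueness of lifts. Lemma 2 adapts a classical principle from the theory of Fréchet surfaces: light maps at Fréchet distance zero differ by a homeomorphism (see [Y], [R]). Lemma 4 is the normal-graph construction of [BF], [Mi1] and [CMM]. All are proved below.

## 2. Setting and statement

Finite-dimensional manifolds are Hausdorff, second countable and without boundary. Let M and N be connected, with dim M ≤ dim N. We often write composition as juxtaposition.

As in [CMM], spaces of smooth maps carry the manifold structure of [Mi1]; see also [KM, §§41–43]. For compact M this is the usual Fréchet structure. We use only the following foundational facts from these books.

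**(F1)** For any Riemannian metric on a manifold Y, a chart of $C^\infty(M,Y)$ at $h$ is given by $\xi\mapsto\exp\circ\,\xi$, for $\xi$ near $0$ in the space $C_c^\infty(h^*TY)$ of compactly supported sections. The topology refines the Whitney $C^\infty$ topology, and the maps that equal $h$ outside some compact set form an open set. Proper immersions form an open set, and so do diffeomorphisms.

**(F2)** Composition $(h,f)\mapsto hf$ is smooth when $f$ ranges over proper maps. Composition on the left with a fixed smooth map is smooth. Inversion in Diff(M) is smooth.

**(F3)** For a vector bundle $\nu\to M$, the space $C_c^\infty(\nu)$ is a splitting submanifold of $C^\infty(M,\nu)$. Here *splitting* means locally given by a closed complemented subspace.

Put
$$X=\operatorname{Imm}_{\rm prop}(M,N),\qquad G=\operatorname{Diff}(M),\qquad \pi:X\to B=X/G,$$
and give $B$ the quotient topology. The isotropy group of $i$ is $G_i=\{f\in G: i\circ f=i\}$, and $i$ is *free* if $G_i$ is trivial. Let $X_{(H)}$ be the set of $i\in X$ with $G_i$ conjugate to $H$, and let $B_{(H)}=\pi(X_{(H)})$.

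Fix a complete Riemannian metric $g$ on N, with distance $d$. Given $i\in X$, write $\Gamma=G_i$. Define the normal bundle, its projection and its exponential map by
$$\nu=\{(x,v): v\in T_{i(x)}N,\ v\perp di(T_xM)\},\qquad p(x,v)=x,\qquad \tau(x,v)=\exp_{i(x)}v .$$
An element $\gamma\in\Gamma$ acts on $\nu$ by $\hat\gamma(x,v)=(\gamma x,v)$, and $\tau\hat\gamma=\tau$. It acts linearly on $E=C_c^\infty(\nu)$ by $s\cdot\gamma=\hat\gamma^{-1}s\gamma$. For $s\in E$ we have
$$\tau(s\cdot\gamma)=\tau s\gamma,\qquad d(\tau s(x),i(x))\le |s(x)|. \tag{1}$$

For $\varepsilon>0$ let
$$U_\varepsilon=\{(x,v)\in\nu: |v|<\varepsilon,\ d\tau\text{ is invertible at }(x,v)\},\qquad S_\varepsilon=\{s\in E: s(M)\subset U_\varepsilon\}.$$
Since $i$ is an immersion, $d\tau$ is invertible along the zero section. Hence $U_\varepsilon$ is a $\Gamma$-invariant open neighbourhood of the zero section, and $S_\varepsilon$ is a $\Gamma$-invariant open neighbourhood of $0$ in $E$. For $s\in S_\varepsilon$, the map $\tau s$ is an immersion that equals $i$ outside a compact set, so $\tau s\in X$.

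**Theorem.**

**(a) Separation.** *$B$ is Hausdorff. In fact, distinct orbits have disjoint $G$-invariant neighbourhoods that are open in the Whitney $C^0$ topology.*

**(b) Slices.** *Let $i\in X$. Then $\Gamma=G_i$ is finite and acts freely on M. For $S=S_\varepsilon$ with $\varepsilon$ small, the map*
$$\Phi:S\times G\to X,\qquad \Phi(s,f)=\tau s f,$$
*is a local diffeomorphism onto a $G$-invariant open neighbourhood $W$ of $i$. Its fibres are the orbits of the free $\Gamma$-action $(s,f)\cdot\gamma=(s\cdot\gamma,\gamma^{-1}f)$. It induces an equivariant diffeomorphism $S\times_\Gamma G\cong W$ and a homeomorphism $S/\Gamma\cong\pi(W)$.*

*The slice $Q=\{\tau s:s\in S\}$ is a $\Gamma$-invariant splitting submanifold, diffeomorphic to $S$ and transversal to the orbits. If $Qf$ meets $Q$, then $f\in\Gamma$.*

**(c) Strata.** *For each conjugacy class $(H)$ of isotropy groups, $X_{(H)}$ is a splitting submanifold of $X$. The set $B_{(H)}$ is locally closed in $B$ and is a smooth Hausdorff manifold, modelled at $\pi(i)$ on the fixed space $E^\Gamma$. These strata form a locally finite partition of $B$, and the closure of each is a union of strata.*

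**(d) The free stratum.** *The free proper immersions form an open set, which is a smooth principal $G$-bundle over its image in $B$.*

## 3. Four lemmas

**Lemma 1.** *Let $\sigma:Y\to N$ be a locally injective map of manifolds. If continuous maps $a,b:M\to Y$ satisfy $\sigma a=\sigma b$ and agree at one point, then $a=b$.*

*Proof.* The set where they agree is closed because Y is Hausdorff, and open because $\sigma$ is locally injective. It is nonempty, and M is connected. ∎

**Lemma 2.** *Let $i,j\in X$ and $f_n\in G$, and suppose that $i f_n\to j$ uniformly on M. Then a subsequence of $(f_n)$ converges, uniformly on compact sets, to some $f\in G$ with $i\circ f=j$.*

*Proof.* Give M any metric inducing its topology, and fix $x\in M$ and $\eta>0$. The fibre $i^{-1}(j(x))$ is compact and discrete, hence finite. Cover it by pairwise disjoint, relatively compact open sets $O_1,\dots,O_r$ of diameter less than $\eta$.

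The proper map $i$ is closed. So for some $\delta>0$, the set $i(M\setminus\bigcup O_k)$ misses the $2\delta$-ball about $j(x)$. Choose a connected neighbourhood $C$ of $x$ that $j$ maps into the $\delta$-ball. For all large $n$, the set $if_n(C)$ lies in the $2\delta$-ball, so $f_n(C)\subset\bigcup O_k$. Being connected, $f_n(C)$ lies in a single $O_k$. Therefore $(f_n)$ is equicontinuous at $x$, and $\{f_n(x)\}$ is relatively compact.

The same holds for $(f_n^{-1})$, since $jf_n^{-1}\to i$ uniformly. By Arzelà–Ascoli, along a subsequence, $f_n\to f$ and $f_n^{-1}\to h$ uniformly on compact sets, with $f$ and $h$ continuous. Passing to the limit gives $fh=hf=\mathrm{id}$, $i\circ f=j$ and $jh=i$.

Near any point, $f$ takes values in an open set $O$ on which $i$ is an embedding. There $f=(i|_O)^{-1}j$, so $f$ is smooth. Likewise $h$ is smooth. ∎

**Lemma 3.** *Let $i\in X$. For all sufficiently small $\varepsilon$, if $s,t\in S_\varepsilon$ and $f\in G$ satisfy $\tau s f=\tau t$, then $f\in\Gamma$ and $t=s\cdot f$.*

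*Proof.* The sets $S_\varepsilon$ shrink as $\varepsilon$ decreases. So if the lemma fails, there is for every $n$ a counterexample $(s_n,t_n,f_n)$ with $s_n,t_n\in S_{1/n}$. By (1), $d(if_n(x),i(x))<2/n$ for all $x$. By Lemma 2 we may pass to a subsequence with $f_n\to\gamma\in\Gamma$ pointwise.

Consider the maps
$$a_n=s_nf_n,\qquad b_n=\hat\gamma\, t_n$$
from M to $U_1$. They satisfy $\tau a_n=\tau b_n$. Fix $x_0\in M$. Both $a_n(x_0)$ and $b_n(x_0)$ converge to $(\gamma x_0,0)$, and $\tau$ is injective near that point. Thus $a_n(x_0)=b_n(x_0)$ for large $n$.

Lemma 1, applied to $\tau|_{U_1}$, now gives $s_nf_n=\hat\gamma t_n$ on all of M. Applying $p$ gives $f_n=\gamma$, and then $t_n=s_n\cdot\gamma$. So this triple is not a counterexample, a contradiction. ∎

**Lemma 4.** *For every $\varepsilon>0$, the map $\Phi:S_\varepsilon\times G\to C^\infty(M,N)$, $(s,f)\mapsto\tau sf$, is a local diffeomorphism. This holds even if the immersion $i$ is not proper.*

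*Proof.* Write $U=U_\varepsilon$. Let $P$ be the set of $h\in C^\infty(M,U)$ such that $ph\in G$ and the section $h(ph)^{-1}$ has compact support. It is open by (F1) and (F2). By (F2) and (F3), the map $(s,f)\mapsto sf$ is a diffeomorphism $S_\varepsilon\times G\to P$, with inverse $h\mapsto(h(ph)^{-1},ph)$.

It remains to see that $h\mapsto\tau h$ is a local diffeomorphism $C^\infty(M,U)\to C^\infty(M,N)$. Give $U$ the metric $\tau^*g$. Then $\tau$ is a local isometry, so it intertwines the exponential maps. In the charts (F1) at $h$ and $\tau h$, our map is therefore the linear isomorphism induced by the bundle isomorphism $d\tau:h^*TU\to(\tau h)^*TN$. ∎

## 4. Proof of the theorem

**(a)** The set
$$V_n(i)=\{a\in X: d(a(x),i(x))<1/n\text{ for all }x\}$$
is Whitney $C^0$-open. So is its saturation $V_n(i)G=\bigcup_{f\in G}V_n(i\circ f)$. Suppose that $V_n(i)G$ meets $V_n(j)G$ for every $n$. Then there are $f_n\in G$ with $d(if_n(x),j(x))<2/n$ for all $x$. By Lemma 2, $i$ and $j$ lie in the same orbit.

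**(b)** By Lemma 1 with $\sigma=i$, an element of $\Gamma$ with a fixed point is the identity. So $\Gamma$ acts freely on M. It preserves each finite fibre $i^{-1}(i(x))$, and hence is finite.

Take $\varepsilon$ as in Lemma 3. By Lemma 4, the equivariant map $\Phi$ is a local diffeomorphism, so its image $W$ is open. By Lemma 3 and (1),
$$\Phi(s,f)=\Phi(t,h)\iff \gamma:=fh^{-1}\in\Gamma\ \text{ and }\ t=s\cdot\gamma. \tag{2}$$
This identifies the fibres and gives the diffeomorphism $S\times_\Gamma G\cong W$. It also shows that $s\mapsto\tau s$ is injective, that $Q$ is $\Gamma$-invariant, and that $Qf$ meets $Q$ only for $f\in\Gamma$.

The preimage of $Q$ under $\Phi$ is $S\times\Gamma$, and that of the orbit of $\tau s$ is $(s\cdot\Gamma)\times G$. As $\Gamma$ is finite, $Q$ and this orbit are, near $\tau s$, the two factors of the local product structure given by $\Phi$. So they are splitting submanifolds with complementary tangent spaces.

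Finally, define $\chi_i:S\to\pi(W)$ by $\chi_i(s)=\pi(\tau s)$. This map is continuous and surjective. It is open because $\pi^{-1}(\chi_i(S'))=\Phi(S'\times G)$ for $S'\subset S$. By (2) its fibres are the $\Gamma$-orbits, so it induces a homeomorphism $S/\Gamma\cong\pi(W)$.

**(c)** By (2),
$$G_{\tau s}=\{\gamma\in\Gamma:s\cdot\gamma=s\}\qquad(s\in S). \tag{3}$$
Since $\Gamma$ has finitely many subgroups, only finitely many strata meet $\pi(W)$. A subgroup of the finite group $\Gamma$ that is conjugate to $\Gamma$ equals $\Gamma$. Hence, writing $S^\Gamma=S\cap E^\Gamma$,
$$\Phi^{-1}(X_{(\Gamma)})=S^\Gamma\times G,\qquad \chi_i^{-1}(B_{(\Gamma)})=S^\Gamma .$$
Averaging over $\Gamma$ is a continuous projection of $E$ onto $E^\Gamma$. It follows that $X_{(\Gamma)}$ is a splitting submanifold and that $B_{(\Gamma)}$ is locally closed.

Moreover, $\chi_i$ restricts to a homeomorphism $S^\Gamma\to B_{(\Gamma)}\cap\pi(W)$. Take its inverse $\kappa_i$ as a chart. The map $\kappa_i\pi$ is smooth on $X_{(\Gamma)}\cap W$, because it is locally the first component of a local inverse of $\Phi$. If $j\in X_{(\Gamma)}$ has normal exponential map $\tau_j$, the chart change $\kappa_i\kappa_j^{-1}$ is $s\mapsto\kappa_i\pi(\tau_js)$, which is therefore smooth. The resulting manifold is Hausdorff by (a).

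It remains to describe closures. If dim M = dim N, then $E=0$ and $B$ is discrete. Otherwise we claim that $\pi(i)$ lies in the closure of $B_{(H)}$ exactly when $H$ is conjugate to a subgroup of $\Gamma$.

Necessity follows from (3). For sufficiency, assume $H\subset\Gamma$. As $\Gamma$ is finite and acts freely on M, there is a nonzero $u\in E$ whose $\Gamma$-translates have disjoint supports. For small $\lambda\ne0$, the section $\lambda\sum_{h\in H}u\cdot h$ lies in $S$ and has stabilizer exactly $H$. Letting $\lambda\to0$ proves the claim.

This criterion depends only on the conjugacy class of $\Gamma$, so the closure of $B_{(H)}$ is a union of strata.

**(d)** If $\Gamma$ is trivial, then $\Phi:S\times G\to W$ is an equivariant diffeomorphism. So the open set $W$ consists of free immersions, and $\Phi$ is a principal bundle trivialization over the chart $\kappa_i$. ∎

## 5. The strata as spaces of immersions of M/H

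Let $H$ be the isotropy group of a proper immersion. By (b), the quotient map $q:M\to M_1=M/H$ is a finite covering with deck group $H$. Put
$$Y=\{k\in\operatorname{Imm}_{\rm prop}(M_1,N):G_{kq}=H\}.$$

**Corollary.** *Assume, as in [CMM, 3.3], that every diffeomorphism of $M_1$ lifts to M. Then $Y$ is an open $\operatorname{Diff}(M_1)$-invariant set of free immersions, and $k\mapsto kq$ induces a diffeomorphism $Y/\operatorname{Diff}(M_1)\to B_{(H)}$.*

*Proof.* The map $k\mapsto kq$ is a continuous bijection from $\operatorname{Imm}_{\rm prop}(M_1,N)$ onto the set of $H$-fixed points of $X$. By (3), isotropy groups near a point with isotropy $H$ have order at most $|H|$. So $Y$ is open.

The lifts of diffeomorphisms of $M_1$ are exactly the elements of $G$ that normalize $H$. If $f$ lifts $\varphi$ and $k\in Y$, then $k\varphi q=kqf$ has isotropy $f^{-1}Hf=H$. Thus $Y$ is invariant and the induced map is well defined. If also $k\varphi=k$, then $f\in H$ and $\varphi=\mathrm{id}$, so $k$ is free.

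The induced map is surjective because every orbit in $B_{(H)}$ contains a point with isotropy exactly $H$. It is injective because $k'q=kqf$, with $k,k'\in Y$, forces $f$ to normalize $H$. In the charts of (c) at $k$ and $kq$, it is the linear isomorphism $q^*$ from compactly supported normal fields along $k$ to the $H$-invariant ones along $kq$. ∎

For $M=S^1$ and $k$ free, the group $G_{kq}$ is cyclic. So $G_{kq}/H$ acts faithfully on $M_1$ and fixes $k$, and must be trivial. In this case $Y$ consists of all free immersions of $M_1$, as stated in [CMM, 3.5].

In general the restriction to $Y$ is necessary. Take $M=S^3$, which satisfies the lifting hypothesis, and $N=\mathbb R^7$. Let $K\subset S^3$ be the binary dihedral group of order 12, and let $H\subset K$ have order 4. Then $H$ is an isotropy group, since $S^3/H$ embeds in $\mathbb R^7$. It is its own normalizer in $K$, because it is the preimage of an order-two subgroup of $K/\{\pm1\}\cong\mathrm{Sym}(3)$. Hence the covering $S^3/H\to S^3/K$ has no nontrivial deck transformations. Composing it with an embedding of $S^3/K$ gives a free immersion $k$ with $G_{kq}=K\neq H$.

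## 6. Properness cannot be dropped

Lemma 4 gives a smooth local transversal through every immersion. The global conclusions, however, fail without properness.

**Proposition.** *The free immersions do not form an open subset of $\operatorname{Imm}(\mathbb R^2,\mathbb R^3)$, and $\operatorname{Imm}(\mathbb R^2,\mathbb R^3)/\operatorname{Diff}(\mathbb R^2)$ is not Hausdorff.*

*Proof.* Let $q:M\to\mathbb R^2\setminus(\mathbb N\times\{0\})$ be the universal covering. Then $M\cong\mathbb R^2$, and the deck group $F$ is free on generators $c_1,c_2,\dots$. Choose a smooth function $\varphi$ with compact support in one sheet over an evenly covered disc, with $\varphi(x_0)=1$ for some $x_0$. For any function $a:F\to\mathbb R$ put
$$i_a=\Bigl(q,\ \sum_{w\in F}a(w)\,\varphi\circ w^{-1}\Bigr):M\to\mathbb R^2\times\mathbb R .$$
The sum is locally finite, and $i_a$ is an immersion because $q$ is. Comparing first components, and then second components at the points $wx_0$, shows that for $f\in\operatorname{Diff}(M)$,
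$$i_a f=i_b\iff f\in F\ \text{ and }\ a(fw)=b(w)\text{ for all }w\in F. \tag{4}$$

Define $a(e)=1$. If $w$ is a reduced word of length $\ell\ge1$ with last letter $c_m^{\pm1}$, define
$$a(w)=(-1)^\ell\,(1+1/m).$$
The function $a$ takes the value $1$ only at $e$, and never takes the value $-1$. By (4) with $w=e$, the immersion $i_a$ is free, and $i_a$ and $i_{-a}$ lie in different orbits.

Let $a_n$ agree with $a$ except that $a_n(e)=1+1/n$. Then
$$a_n(c_nw)=-a_n(w)\qquad\text{for all }w\in F.$$
For $w=e$ and $w=c_n^{-1}$, this holds by the choice of $a_n(e)$. For every other $w$, left multiplication by $c_n$ changes the length by one and preserves the last letter. By (4),
$$i_{a_n}c_n=i_{-a_n},\qquad i_{a_n}c_n^2=i_{a_n}.$$

Since $\varphi$ has compact support, $i_{\pm a_n}=i_{\pm a}\pm(0,\varphi/n)$ converges to $i_{\pm a}$ in the manifold topology. Thus the free immersion $i_a$ is a limit of non-free immersions. In the orbit space, the single sequence $[i_{a_n}]=[i_{-a_n}]$ converges to the two distinct points $[i_a]$ and $[i_{-a}]$. ∎

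## References

[BF] E. Binz, H. R. Fischer, *The manifold of embeddings of a closed manifold*, in Lecture Notes in Physics 139, Springer, 1981.

[CMM] V. Cervera, F. Mascaró, P. W. Michor, *The action of the diffeomorphism group on the space of immersions*, Differential Geom. Appl. 1 (1991), 391–401; arXiv:math/9202208.

[DR] T. Diez, G. Rudolph, *Slice theorem and orbit type stratification in infinite dimensions*, arXiv:1812.04698.

[E] D. G. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15 (1970), 11–40.

[KM] A. Kriegl, P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.

[Me] A. C. G. Mennucci, *Neighborhoods and manifolds of immersed curves*, Int. J. Math. Math. Sci. (2021), doi:10.1155/2021/6974292.

[Mi1] P. W. Michor, *Manifolds of Differentiable Mappings*, Shiva, 1980.

[Mi2] P. W. Michor, *Manifolds of mappings for continuum mechanics*, arXiv:1909.00445.

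[MM] P. W. Michor, D. Mumford, *Riemannian geometries on spaces of plane curves*, J. Eur. Math. Soc. 8 (2006), 1–48; arXiv:math/0312384.

[R] T. Radó, *Length and Area*, Amer. Math. Soc. Colloq. Publ. 30, 1948.

[RS] H. Rosenberg, G. Smith, *Degree theory of immersed hypersurfaces*, arXiv:1010.1879.

[Y] J. W. T. Youngs, *The topological theory of Fréchet surfaces*, Ann. of Math. (2) 45 (1944), 753–785.
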